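\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\eps}{\varepsilon}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\run}[1]{\xrightarrow{#1}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{Eliminating Silent Moves from Deterministic Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Deciding whether a Deterministic Context-free Language is Real-time}
\institute{}
\maketitle

\begin{abstract}
We study when a deterministic pushdown automaton can do without
$\eps$-moves. An automaton without such moves is called \emph{real-time},
and real-time automata accept only some of the deterministic context-free
languages.

It has been known since 1980 that one can decide whether a given
deterministic language is accepted in real time \emph{by empty stack}. We
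prove that the general problem, with acceptance by final state, is
decidable as well. The proof characterises the real-time languages by a
single condition on their residuals. When the condition fails, every
automaton for the language makes linearly many consecutive $\eps$-moves.
When it holds, there is a real-time automaton of doubly exponential size.

Finally, we show that a doubly exponential increase in size can be
necessary, and that the problem is at least as hard as testing a
deterministic pushdown automaton for equivalence with a real-time one.
\end{abstract}

\section{Introduction}

A \emph{deterministic pushdown automaton} (DPDA) may interrupt the reading
of its input to work on its stack. These $\eps$-moves, or \emph{silent
moves}, have been part of the model since the work of Ginsburg and
Greibach~\cite{GG66}, and they cannot always be avoided. Consider
\[
L_0 = \{ a^i b^j c\, a^i \mid i,j \geq 0\} \ \cup\
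      \{ a^i b^j d\, b^j \mid i,j \geq 0\}.
\]
An automaton has to store the $b$'s in case a $d$ arrives. If a $c$ arrives
instead, the $b$'s are in the way, and there is no time to remove them
letter by letter. The languages that need no silent moves are the
\emph{real-time} languages. They are exactly those that a DPDA can process
with a constant amount of work after each letter.

It is natural to ask whether a given DPDA has a real-time equivalent. This
is one of the \emph{subclass containment problems} for DPDAs, whose study
goes back to Stearns~\cite{Ste67} and Valiant~\cite{Val73}. Oyamaguchi,
Inagaki and Honda~\cite{OIH80} solved it for real-time automata that accept
by empty stack. These accept a much smaller class: its languages are
prefix-free, and an automaton must find time to pop all that it has pushed.
To the best of our knowledge, the problem for the full class of real-time
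languages has remained open.

It is not enough to look for long silent runs in the given automaton. A
segment of the stack that is popped silently may never have been needed,
and whether it was needed depends on equalities between the languages of
the configurations beneath it. The stacks on which such an equality holds
need not form a regular set, so an automaton cannot simply keep track of
them. The main point of this paper is that it never has to.

\subsection{Overview and contributions}

Our results are collected in Figure~\ref{fig:overview}. They rest on one
notion. A pair of words $(y,z)$ \emph{buries} a language $K$ in $L$ if there
is a word $x$ such that
\begin{itemize}
\item there are infinitely many different residuals $(xy^k)^{-1}L$,
  $k \geq 0$, and
\item $(xy^kz)^{-1}L = K$ for all $k \geq 0$.
\end{itemize}
Thus reading copies of $y$ piles up information, and reading $z$ uncovers
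$K$ at once.

\begin{figure}[!ht]
\centering
\begin{tabular}{l|c|c}
 & \textbf{every pair buries} & \textbf{some pair buries} \\
 & \textbf{finitely many} & \textbf{infinitely many} \\
\hline
real-time & yes & no \\
consecutive silent moves needed\ & none & linearly many \\
finite certificate & real-time automaton of & witness of \\
 & \ doubly exponential size\ \ & exponential size \\
\hline
\end{tabular}
\caption{The two possibilities for the language of a DPDA. Both
certificates are checked with equivalence tests.}
\label{fig:overview}
\end{figure}

There are two main contributions: (a) a characterisation of the real-time
languages among the deterministic ones that does not mention automata
(Theorem~\ref{thm:char}), and (b) a decision procedure, which also produces
a real-time automaton when there is one (Theorem~\ref{thm:decide}).
Theorems~\ref{thm:size} and~\ref{thm:hard} give lower bounds.

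\subsection{Overview of the ideas in the paper}

We regard a stack as a path in a finite graph, and give it a value: the
tuple of languages accepted from the states in which the automaton can
return to it. A segment of the stack then acts on values as a matrix over a
skew field. Linear algebra shows that if two values \emph{differ}, then any
sufficiently long segment can be lengthened, and also shortened, so that
they still differ (Lemma~\ref{lem:exchange}).

Now suppose that a long segment can be popped silently, uncovering a
configuration $q\pi$, and that the length of the segment matters. If $q\pi$
is complicated, then we can lengthen $\pi$ repeatedly in such a way that
the segment keeps mattering, and infinitely many languages get buried
(Lemmas~\ref{lem:witness} and~\ref{lem:sensitive}). So in a real-time
language, either the segment can be shortened or $q\pi$ is simple. Being
simple \emph{is} a regular property of $\pi$. A real-time automaton can
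therefore shorten the segment while it is being pushed whenever $q\pi$ is
not simple. Otherwise it abandons its stack when the silent run comes, and
restarts from a small copy of $q\pi$ (Lemma~\ref{lem:construct}).

\subsection{Related work}

The closest result is the test of Oyamaguchi, Inagaki and
Honda~\cite{OIH80} for the real-time strict languages of Harrison and
Havel~\cite{HH72}. Friedman and Greibach~\cite{FG78} showed how equivalence
problems reduce to containment problems, and Theorem~\ref{thm:hard} is a
reduction of their kind. Igarashi~\cite{Iga85} gave a pumping lemma for
real-time languages. Our Lemma~\ref{lem:delay} is a necessary condition in
the same spirit; the new part is its converse.

Regularity of a deterministic language was shown decidable by
Stearns~\cite{Ste67}. Valiant~\cite{Val75} obtained a doubly exponential
bound on the finite automaton, matching an example of Meyer and
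Fischer~\cite{MF71}. From these works comes the principle that a repeatable
stack segment is either redundant or yields infinitely many inequivalent
configurations; see also Jan\v{c}ar~\cite{Jan20}. We use it in the form of
Lemmas~\ref{lem:inject} and~\ref{lem:contract}. The difference is that we
need two such segments, one above the other, and must pump the lower one
without making the upper one redundant.

Equivalence of DPDAs is decidable by a theorem of
S\'enizergues~\cite{Sen01}, from whom we also take the view of stack
segments as matrices of series. Stirling~\cite{Sti02} and
Jan\v{c}ar~\cite{Jan10} bound the running time by a tower of exponentials
of elementary height. Skew fields were brought to equivalence problems by
Harju and Karhum\"aki~\cite{HK91}, and Lemma~\ref{lem:exchange} is a weak
relative of the iteration lemmas for rational series over commutative
fields~\cite{Reu80}.

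\section{Pushdown automata and delay}

\subsection{Definitions}

A DPDA $\M$ has finite sets $Q,\Sigma,\Gamma$ of states, letters and stack
symbols, an initial configuration $q_0Z_0$, a set of final states, and a
partial transition function from
$Q \times (\Sigma \cup \{\eps\}) \times \Gamma$ to $Q \times \Gamma^*$. A
move replaces the top symbol by a word. If there is a silent move for a
state and a top symbol, then there is no reading move for them. The top of
the stack is written on the left.

A word is accepted from a configuration $C$ if some run from $C$ reads it
and ends in a final state. We write $L(C)$ for the set of these words, and
$L(\M)$ for $L(q_0Z_0)$. The \emph{size} $|\M|$ is the length of the
description of $\M$. The \emph{residual} $x^{-1}L$ is
$\{w \mid xw \in L\}$.

\begin{definition}
A DPDA is \emph{real-time} if it has no silent moves, and a language is
real-time if some real-time DPDA accepts it. The \emph{delay} of $\M$ is the
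function mapping $\ell$ to the supremum of the numbers of consecutive
silent moves in runs from $q_0Z_0$ that read at most $\ell$ letters.
\end{definition}

\begin{example}
In $L_0$, the pair $(b,c)$ buries $\{a^i\}$ for every $i$: take $x = a^i$.
If we restrict $L_0$ to $i \leq 100$, then this pair buries only $102$
languages, including $\emptyset$. The restricted language is real-time,
since $i$ fits in the finite control.
\end{example}

\subsection{A normal form}

It is convenient to separate pushing from popping.

\begin{definition}
A \emph{normal automaton} $\A$ has a finite set $Q$ of states, divided into
\emph{reading} and \emph{popping} states, and a total transition function
$\delta$.
\begin{itemize}
\item In a reading state $p$ it reads a letter $a$, pushes $X$ and enters
  $q$, where $\delta(p,a) = (q,X)$.
\item In a popping state $p$ it silently pops the top symbol $X$ and enters
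  $\delta(p,X)$. If the stack is empty, it is stuck.
\end{itemize}
The initial state $q_0$ and all final states are reading states. The
initial stack is empty.
\end{definition}

\begin{lemma}\label{lem:normal}
For every DPDA there is a normal automaton of polynomial size for the same
language. It can be computed in exponential time.
\end{lemma}

The construction is routine and is given in Appendix~\ref{app:normal}.
Conversely, a normal automaton is a DPDA once we add a bottom symbol, and
its delay is $O(\ell)$.

\section{Stacks and their values}\label{sec:stacks}

Until the end of Section~\ref{sec:remove} we fix a normal automaton $\A$
with $n$ states and language $L$. We write $C \run{x} C'$ if a run from $C$
to $C'$ reads $x$. In that case $x^{-1}L(C) = L(C')$. A run remains a run
when a word is placed beneath all of its stacks.

\subsection{Paths and ports}

For $s \in Q$, let $Q_s$ be the set of states $p$ such that
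$s\eps \run{x} p\eps$ for some $x$. The popping states in $Q_s$ are the
\emph{ports} of $s$, and they form the set $P_s$.

Consider the graph with node set $Q$ that has an edge $(s,X,t)$ whenever
$\delta(p,a) = (t,X)$ for some reading state $p \in Q_s$ and some letter
$a$. We write paths from right to left, so $\alpha\beta$ is $\beta$ followed
by $\alpha$. Inside a configuration, a path stands for its word of stack
symbols. A \emph{loop} is a path that ends where it starts. From now on, a
\emph{stack} is a path that starts at $q_0$, and it is \emph{at} $s$ if it
ends at $s$. A \emph{cut} of a path is a factorisation into an upper and a
lower part; cuts are ordered from the bottom up.

If $\alpha$ is a path from $s$ to $t$, then by induction on its length
\begin{equation}\label{eq:reach}
s\eps \run{x} t\alpha \quad\text{for some word } x.
\end{equation}
Hence, if $p \in Q_t$ and $p\alpha \run{w} p'\eps$, then $p' \in Q_s$. For
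$p \in Q_t$ and $r \in P_s$ we put
\[
W_\alpha(p,r) = \{ w \mid p\alpha \run{w} r\eps \}, \qquad
R_\alpha(p) = \{ r \in P_s \mid W_\alpha(p,r) \neq \emptyset \}.
\]
For a set $S$, let $R_\alpha(S)$ be the union of the $R_\alpha(p)$ with
$p \in S$.

Let $\sigma$ be a path ending at $s$. A run from $p\alpha\sigma$ follows
the run from $p\alpha$ until the latter gets stuck, and this can only happen
in a port of $s$. Therefore
\begin{equation}\label{eq:split}
L(p\alpha\sigma) \ =\ L(p\alpha) \ \cup
  \bigcup_{r \in P_s} W_\alpha(p,r)\, L(r\sigma).
\end{equation}
Since $\A$ is deterministic and its final states have no silent moves, every
word on the right is obtained in exactly one way.

\begin{definition}
Two stacks $\sigma,\sigma'$ at $s$ \emph{agree on} $S \subseteq P_s$ if
$L(r\sigma) = L(r\sigma')$ for all $r \in S$.
\end{definition}

\begin{lemma}\label{lem:inject}
Let $\sigma,\sigma'$ be stacks at $s$, let $\alpha$ be a path from $s$ to
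$t$, and let $p \in Q_t$. Then $L(p\alpha\sigma) = L(p\alpha\sigma')$ if and
only if $\sigma$ and $\sigma'$ agree on $R_\alpha(p)$. In particular,
$L(s\sigma) = L(s\sigma')$ if and only if they agree on $P_s$.
\end{lemma}

\begin{proof}
Agreement gives equality by~\eqref{eq:split}. Conversely, if
$w \in W_\alpha(p,r)$ then $L(r\sigma) = w^{-1}L(p\alpha\sigma)$, and
likewise for $\sigma'$. For the last claim, take $\alpha$ empty and $p = s$.
\qed
\end{proof}

\subsection{Types}

Let $\alpha$ be a path from $s$ to $t$. Its \emph{silent map} $f_\alpha$ is
the partial function from $P_t$ to $P_s$ with $f_\alpha(r) = r'$ if
$\eps \in W_\alpha(r,r')$. In that case $R_\alpha(r) = \{r'\}$ and
$L(r\alpha\sigma) = L(r'\sigma)$ for all $\sigma$.

\begin{definition}
The \emph{type} of $\alpha$ is the block diagonal Boolean $3n \times 3n$
matrix whose blocks are the following three relations on $Q$: the single
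pair $(t,s)$, the pairs $(r,r')$ with $r \in P_t$ and
$r' \in R_\alpha(r)$, and the graph of $f_\alpha$.
\end{definition}

The type of $\alpha\beta$ is the product of the types of $\alpha$ and
$\beta$. A path of idempotent type is a loop, and its silent map fixes every
port in its image.

\begin{lemma}\label{lem:contract}
Let $\sigma$ be a stack at $s$ and let $\mu,\mu',\mu_1,\dots,\mu_m$ be loops
at $s$ with one idempotent type. Let $\gamma$ be a path from $s$ to $t$ and
$r \in P_t$. Then $L(r\gamma\mu_m\cdots\mu_1\mu\sigma)$ and
$L(r\gamma\mu_m\cdots\mu_1\mu'\sigma)$ contain the same words of length less
than $m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:split} we may assume that $\gamma$ is empty. We use induction
on $m$; the case $m = 0$ is vacuous. Let $f$ be the silent map shared by the
loops and their products. If $f(r)$ is defined, both languages equal
$L(f(r)\sigma)$. Otherwise all words in the sets $W_{\mu_m}(r,r')$ are
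non-empty, and we apply~\eqref{eq:split} with $\alpha = \mu_m$ and the
induction hypothesis.
\qed
\end{proof}

Ramsey's theorem provides loops with one idempotent type in any long path.
For a good bound we use a result of Jecker~\cite{Jec21}: every sequence of
$(h \cdot 2^{4d^2})^{(d^2+d+2)/2}$ Boolean $d \times d$ matrices contains
$h$ consecutive non-empty factors whose products are the same idempotent.
Let $J(h)$ be this number for $d = 3n$.

\begin{lemma}\label{lem:idem}
Among any $J(h)+1$ cuts of a path there are cuts $c_0 < \dots < c_h$ such
that all factors between two of them have the same idempotent type.
\end{lemma}

\begin{proof}
Apply Jecker's result to the types of the factors between consecutive given
cuts.
\qed
\end{proof}

\subsection{Preserving inequalities}

We identify a language with its characteristic series in the ring
$\mathbb{Q}\langle\!\langle \Sigma \rangle\!\rangle$ of power series in
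non-commuting variables. This ring lies in a skew field $\D$. Indeed, by the
Mal'cev--Neumann theorem~\cite{Neu49}, the series with well-ordered support
over an ordered group form a skew field. Order the free group on $\Sigma$ by
exponent sum, and break ties by any two-sided invariant order. Then
$\Sigma^*$ is well-ordered.

The \emph{value} $\val{\sigma}$ of a stack at $s$ is the column vector
indexed by $\{0\} \cup P_s$ with entry $1$ at $0$ and entry $L(r\sigma)$ at
$r$. For a path $\alpha$ from $s$ to $t$, let $M(\alpha)$ be the matrix with
rows indexed by $\{0\} \cup P_t$ and columns by $\{0\} \cup P_s$ defined as
follows. Row $0$ is $(1,0,\dots,0)$. Row $r$ has $L(r\alpha)$ in column $0$
and $W_\alpha(r,r')$ in column $r'$. By~\eqref{eq:split}, and by splitting
the runs in $W_{\alpha\beta}$ in the same way,
\[
\val{\alpha\sigma} = M(\alpha)\val{\sigma}
\qquad\text{and}\qquad
M(\alpha\beta) = M(\alpha)M(\beta).
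\]

Let $\rho(c)$ be a number such that every colouring of the pairs of a set of
$\rho(c)$ elements with $c$ colours has a monochromatic subset of $n+2$
elements. By Ramsey's theorem we can take $\rho(1) = n+2$ and
$\rho(c) = c^{c(n+2)}$ for $c \geq 2$.

\begin{lemma}\label{lem:exchange}
Let $\alpha = \alpha_m \cdots \alpha_1$ be a product of loops at one node,
with $m + 1 \geq \rho(c)$. Suppose that $\Lambda_l M(\alpha)\, \xi_l \neq 0$
for $l = 1,\dots,c$, where the $\Lambda_l$ are matrices and the $\xi_l$ are
column vectors over $\D$. For $0 \leq i,j \leq m$ let
\[
\alpha^{ij} = \alpha_m \cdots \alpha_{i+1}\, \alpha_j \cdots \alpha_1 .
\]
Then there is a pair with $i < j$, and also a pair with $i > j$, such that
$\Lambda_l M(\alpha^{ij})\, \xi_l \neq 0$ for all $l$.
\end{lemma}

Note that $\alpha^{ij}$ repeats a factor of $\alpha$ if $i<j$ and deletes
one if $i>j$.

\begin{proof}
Suppose that every pair $i < j$ fails for some $l$, and colour it with such
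an $l$. We obtain one $l$ and a set $I$ of $n+2$ indices such that, for
$\lambda_i = \Lambda_l M(\alpha_m \cdots \alpha_{i+1})$ and
$v_j = M(\alpha_j \cdots \alpha_1)\xi_l$,
\[
\lambda_i v_i \neq 0 \ \text{ for } i \in I, \qquad
\lambda_i v_j = 0 \ \text{ for } i < j \text{ in } I .
\]
The vectors $v_j$ have at most $n+1$ entries, so there is a non-trivial
relation $\sum_{j \in I} v_j d_j = 0$ with $d_j \in \D$. If $i$ is the least
index with $d_i \neq 0$, then applying $\lambda_i$ gives
$\lambda_i v_i d_i = 0$, a contradiction. For pairs $i > j$ we argue in the
same way with the greatest such index.
\qed
\end{proof}

\section{Languages that need silent moves}\label{sec:need}

We first show that buried languages force silent moves on every automaton,
and then give a finite reason for infinitely many languages to be buried.

\subsection{From buried languages to delay}

\begin{lemma}\label{lem:delay}
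Let $\M$ be a DPDA with $a$ states and $b$ stack symbols. If $(y,z)$ buries
more than $ab|y|$ languages in $L(\M)$, then the delay of $\M$ is
$\Omega(\ell)$.
\end{lemma}

\begin{proof}
Let $K$ be buried by means of the word $x$, and consider the run of $\M$ on
the infinite word $xyyy\cdots$. The residuals $(xy^k)^{-1}L(\M)$ are
infinitely many, so $y$ is non-empty and the run reads the whole input.
Each moment after $x$ has been read has a \emph{phase}: the number of
further letters read, modulo $|y|$. No configuration occurs twice with the
same phase, since otherwise the run would be ultimately periodic and there
would be finitely many residuals. So the stack height tends to infinity.

It follows that there are infinitely many moments such that the height
never drops below its value at that moment. Infinitely many of them share
the same state $p$, top symbol $X$ and phase $\varphi$. Choose such a triple
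and call it the \emph{signature} of $K$. From the first of these moments on,
the run is a copy of the run from $pX$ on $yyy\cdots$ started at position
$\varphi$, placed on a fixed word. The latter run depends only on the
signature. It comes back to the signature with a higher stack, and then
repeats this forever. Hence, if $C_k$ is its configuration just after the
$k$-th reading move that completes a copy of $y$, the height of $C_k$ is
$\Omega(k)$.

Two different buried languages $K,K'$ must have the same signature. Fix a
word $w$ that lies in exactly one of them. There are words $\eta,\eta'$ of
stack symbols such that, for every $k \geq 1$, both $C_k\eta$ and $C_k\eta'$
are reached after $O(k)$ letters, with $z^{-1}L(C_k\eta) = K$ and
$z^{-1}L(C_k\eta') = K'$. Exactly one of these configurations accepts $zw$.
So the run from $C_k$ on $zw$ must empty its stack, which takes $\Omega(k)$
moves. At most $|zw|$ of them read a letter, so $\Omega(k)$ consecutive
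ones are silent. As the delay is monotone, it is $\Omega(\ell)$.
\qed
\end{proof}

\subsection{Witnesses}

We return to $\A$, and put $m_0 = \rho(2)$.

\begin{definition}
A \emph{test} is a tuple $(\theta,\nu,\nu',q)$, where $\theta,\nu,\nu'$ are
loops at a node $t$ with one idempotent type, and their silent map fixes the
port $q \in P_t$. A stack $\pi$ at $t$ is \emph{sensitive} to the test if
$\val{\theta\nu\pi} \neq \val{\theta\nu'\pi}$.
\end{definition}

So a test consists of segments that are popped silently from $q$, and $\pi$
is sensitive if the choice between these segments matters nonetheless.

\begin{definition}\label{def:witness}
A \emph{witness} consists of a test $(\theta,\nu,\nu',q)$ and two stacks
\[
\pi = \gamma\,\mu_m \cdots \mu_1\,\mu\,\sigma, \qquad
\pi' = \gamma\,\mu_m \cdots \mu_1\,\mu'\,\sigma
\]
such that
\begin{enumerate}
\item $m \geq m_0$, and $\mu,\mu',\mu_1,\dots,\mu_m$ are loops with one
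  idempotent type;
\item both $\pi$ and $\pi'$ are sensitive to the test;
\item $L(q\pi) \neq L(q\pi')$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:witness}
If there is a witness, then some pair of words buries infinitely many
languages in $L$.
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the set of all $L(q\pi)$ with $\pi$ sensitive to the
test of the witness. We first show that $\mathcal{K}$ is infinite.

Apply Lemma~\ref{lem:exchange} to $\mu_m \cdots \mu_1$ with $c = 2$ and
\[
\Lambda_1 = \Lambda_2 = M(\theta)\,(M(\nu) - M(\nu'))\,M(\gamma), \qquad
\xi_1 = \val{\mu\sigma}, \qquad \xi_2 = \val{\mu'\sigma}.
\]
We can thus repeat some of the $\mu_i$ in such a way that both stacks stay
sensitive. The type of $\gamma\mu_m\cdots\mu_1$ is unchanged, so
condition~3 is preserved by Lemma~\ref{lem:inject}. The result is a witness
with the same test and a larger $m$. By iteration and
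Lemma~\ref{lem:contract}, for every $m$ there are two different languages in
$\mathcal{K}$ with the same words of length less than $m$. So $\mathcal{K}$
is infinite.

Let $t$ be the node of the test. Using~\eqref{eq:reach} and $q \in P_t$,
choose $y$ and $z$ with $t\eps \run{y} t\theta$ and $t\eps \run{z} q\eps$.
We claim that $(y,z)$ buries $L(q\pi)$ for every sensitive $\pi$.

For $k \geq 1$ the loops $\theta^k$ and $\theta$ have the same type, so
$\val{\theta^k\nu\pi} \neq \val{\theta^k\nu'\pi}$ by
Lemma~\ref{lem:inject}. By Lemma~\ref{lem:contract}, corresponding entries
of these two vectors contain the same words of length less than $k$. So
infinitely many vectors occur in this way, and for one choice of
$\hat\pi \in \{\nu\pi,\nu'\pi\}$ the values $\val{\theta^k\hat\pi}$ are
infinitely many. By Lemma~\ref{lem:inject}, so are the languages
$L(t\theta^k\hat\pi)$. Choose $x$ with $q_0\eps \run{x} t\hat\pi$. Then
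\[
(xy^k)^{-1}L = L(t\theta^k\hat\pi)
\quad\text{and}\quad
(xy^kz)^{-1}L = L(q\theta^k\hat\pi) = L(q\pi),
\]
where the last equality holds because the silent map fixes $q$.
\qed
\end{proof}

Witnesses can be taken to be small.

\begin{lemma}\label{lem:small}
If there is a witness, then there is one whose paths have total length
$2^{O(n^2)}$.
\end{lemma}

\begin{proof}
We may assume that $m = m_0$, by making the other $\mu_i$ part of $\gamma$.
Let $\alpha$ be one of the paths
$\theta,\nu,\nu',\gamma,\mu_1,\dots,\mu_m,\mu,\mu',\sigma$, and keep the
others fixed.

Conditions~2 and~3 consist of three inequalities, and each one in which
$\alpha$ occurs has the form $\Lambda M(\alpha)\xi \neq 0$. If $\alpha$
occurs on both sides, then either the parts above it or the parts below it
coincide, and we subtract. If it occurs on one side, then the inequality
reads $\Lambda' M(\alpha)\xi \neq v$ for a fixed vector $v$, where $\xi$ is
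the value of a stack. Entry $0$ of $M(\alpha)\xi$ is $1$, so we obtain
$\Lambda$ by subtracting $v$ from column $0$ of $\Lambda'$.

There are at most $2^{9n^2}$ types. If $|\alpha| \geq 2^{9n^2}\rho(3)$, then
$\alpha$ has $\rho(3)$ cuts whose lower parts have the same type. By
Lemma~\ref{lem:exchange} we can delete the loop between two of these cuts
and preserve the inequalities. The type of $\alpha$ is preserved as well. We
repeat this until each of the $m_0+7$ paths is shorter than
$2^{9n^2}\rho(3)$.
\qed
\end{proof}

\section{Removing silent moves}\label{sec:remove}

We now prove the converse: if $\A$ has no witness, then $L$ is real-time.
Put
\[
h = m_0 + n + 2, \qquad B = J(h) + 1, \qquad N = J(3).
\]
Both $B$ and $N$ are $2^{O(n^4)}$.

\subsection{Representatives}

The following definition makes precise what it means for a configuration to
be simple. Fix a linear order on the stacks of length less than $B$.

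\begin{definition}
For a stack $\sigma$ at $s$ and $S \subseteq P_s$, the
\emph{representative} $\rep(\sigma,S)$ is either a stack or undefined. We
put $\rep(\eps,S) = \eps$. For an edge $e$, we let $\rep(e\sigma,S)$ be
defined if $\sigma_0 = \rep(\sigma,R_e(S))$ is defined and some stack of
length less than $B$ agrees with $e\sigma_0$ on $S$. It is then the first
such stack. The \emph{table} of $\sigma$ is the partial function
$S \mapsto \rep(\sigma,S)$.
\end{definition}

By induction and Lemma~\ref{lem:inject}, $\rep(\sigma,S)$ agrees with
$\sigma$ on $S$ whenever it is defined. There are finitely many tables, and
the table of $e\sigma$ depends only on $e$ and the table of $\sigma$. An
automaton can therefore maintain them.

\begin{lemma}\label{lem:sensitive}
Suppose that there is no witness. If $\pi$ is sensitive to a test
$(\theta,\nu,\nu',q)$, then $\rep(\pi,\{q\})$ is defined.
\end{lemma}

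\begin{proof}
The \emph{live set} of a cut $\pi = \alpha\sigma$ is $R_\alpha(q)$. Call two
cuts \emph{alike} if they have the same node and the same live set, and
their lower parts agree on this set. This is an equivalence relation. Number
its classes $0,1,2,\dots$ in the order of their lowest members.

We claim that the lower part of a cut in class $i$ agrees on its live set
with a stack of length at most $i$. It is enough to consider the lowest cut
of the class. If $i = 0$, its lower part is empty. Otherwise the lower part
is $e\sigma$, and the cut below $e$ lies in an earlier class. By induction
we can replace $\sigma$ by a stack of length less than $i$, and the claim
follows from Lemma~\ref{lem:inject}.

If there are fewer than $B$ classes, the claim shows, going up through the
cuts, that each lower part has a representative for its live set. In
particular $\rep(\pi,\{q\})$ is defined.

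Suppose instead that there are $B$ cuts of which no two are alike. We
construct a witness. By Lemma~\ref{lem:idem} there are
$c_0 < \dots < c_h$ among these cuts such that all factors between them
have one idempotent type. Write $\sigma_i$ for the lower part at $c_i$. For
all $i < h$ the upper parts at $c_i$ have the same type, so these cuts have
the same live set $S$.

Apply Lemma~\ref{lem:exchange}, with $c = 1$, to the loops between
$c_1,\dots,c_{n+2}$ and the inequality stating that $\pi$ is sensitive. We
find $1 \leq j < i \leq n+2$ such that deleting the factor between $c_j$ and
$c_i$ leaves a sensitive stack $\pi'$. Since $c_i$ and $c_j$ are not alike,
$\sigma_i$ and $\sigma_j$ do not agree on $S$. So $L(q\pi) \neq L(q\pi')$ by
Lemma~\ref{lem:inject}.

Now let $\sigma = \sigma_0$. Let $\mu$ be the factor between $c_0$ and
$c_i$, and $\mu'$ the one between $c_0$ and $c_j$. For $1 \leq l \leq m_0$
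let $\mu_l$ be the factor between $c_{i+l-1}$ and $c_{i+l}$, and let
$\gamma$ be the upper part at $c_{i+m_0}$. With this factorisation, $\pi$
and $\pi'$ form a witness, contrary to the assumption.
\qed
\end{proof}

\subsection{Shortening silent segments}

\begin{definition}
An occurrence of a factor $\beta$ in a stack $\alpha\beta\sigma$ is a
\emph{shaft} if $|\beta| \geq N$ and the image of $f_\beta$ contains a port
$r$ for which $\rep(\sigma,\{r\})$ is undefined. A stack is \emph{clean} if
it has no shafts.
\end{definition}

Thus a silent run that pops $N$ symbols from a clean stack arrives at a
configuration that has a representative. Every lower part of a clean stack
is clean. The next lemma shows that after a push, one local change restores
cleanliness.

\begin{lemma}\label{lem:clean}
Suppose that there is no witness. Let $\tau$ be clean and let $e$ be an edge
such that the stack $e\tau$ is not clean. Then the only shaft of $e\tau$ is
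its top factor $\beta$ of length $N$. Moreover, we can delete from $\beta$ a
loop, chosen using $\beta$ alone, to obtain a clean stack with value
$\val{e\tau}$.
\end{lemma}

\begin{proof}
Every shaft of $e\tau$ contains the top edge. If one were longer than $N$,
removing that edge would leave a shaft of $\tau$. This proves the first
claim.

Write $e\tau = \beta\sigma$. By Lemma~\ref{lem:idem} we can factor
\[
\beta = \alpha\,\theta\,\kappa\,\nu\,\gamma,
\]
where $\theta,\kappa,\nu$ are non-empty loops with one idempotent type. We
delete $\kappa$.

\emph{The value is preserved.} Since $\beta$ is a shaft, some silent run
pops $\beta$ and ends in a port $r$ with $\rep(\sigma,\{r\})$ undefined. Let
$q$ be its state just after popping $\nu$. Then $q$ is in the image of
$f_\nu$, so it is fixed by $f_\nu$, and $(\theta,\nu,\kappa\nu,q)$ is a
test. Since $R_\gamma(q) = \{r\}$, the definition of representatives shows
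that $\rep(\gamma\sigma,\{q\})$ is undefined too. By
Lemma~\ref{lem:sensitive}, $\gamma\sigma$ is not sensitive to the test. That
is, $\val{\theta\nu\gamma\sigma} = \val{\theta\kappa\nu\gamma\sigma}$, and
we multiply by $M(\alpha)$.

\emph{The result is clean.} Suppose that $\alpha\theta\nu\gamma\sigma$ has a
shaft. It contains an edge of $\sigma$, because
$|\alpha\theta\nu\gamma| < N$. It contains an edge of $\alpha\theta$,
because $\nu\gamma\sigma$ is a lower part of $\tau$. So it contains all of
$\nu$. Replacing $\nu$ by $\kappa\nu$ changes neither its type nor the stack
beneath it. We obtain a shaft of $e\tau$ that contains an edge of $\sigma$,
contradicting the first claim.
\qed
\end{proof}

\subsection{The real-time automaton}

\begin{lemma}\label{lem:construct}
If there is no witness, then $L$ is accepted by a real-time DPDA of size
$2^{2^{|\A|^{O(1)}}}$.
\end{lemma}

\begin{proof}
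Call a configuration $p\tau$ \emph{good} if $\tau$ is a clean stack at some
node $s$ and $p$ is a reading state in $Q_s$. After reading $x$, our
automaton holds a good configuration with language $x^{-1}L$, and accepts if
its state is final. It may instead be in a rejecting sink, but only if
$x^{-1}L = \emptyset$. It starts with $q_0\eps$.

We first prepare configurations from which to restart. Let $\sigma_0$ be a
stack of length less than $B$ and $r$ a port of its node. Push the edges of
$\sigma_0$ one by one, applying Lemma~\ref{lem:clean} when needed. This
gives a clean stack with the same value. Now make all popping moves from
$r$. Either the run gets stuck, and $L(r\sigma_0) = \emptyset$, or it ends
in a good configuration of height less than $B$ with language
$L(r\sigma_0)$. We call the sink, or this configuration, the \emph{restart}
for $r\sigma_0$.

On a letter $a$, from a good configuration $p\tau$ with $\tau$ at $s$, the
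automaton does the following.
\begin{enumerate}
\item Let $\delta(p,a) = (t,X)$. Push the edge $(s,X,t)$ and enter $t$.
\item If the top $N$ edges form a shaft, delete the loop given by
  Lemma~\ref{lem:clean}.
\item Make the popping moves of $\A$, but at most $N$ of them. If a reading
  state is reached, stop. If $\A$ gets stuck, go to the sink.
\item Otherwise $N$ edges have been popped, and the configuration is
  $r\sigma$ for a port $r$. These edges did not form a shaft, so
  $\sigma_0 = \rep(\sigma,\{r\})$ is defined. Replace $r\sigma$ by the
  restart for $r\sigma_0$.
\end{enumerate}
Step~1 replaces the language of the configuration by its residual under
$a$. Step~2 preserves the language by Lemmas~\ref{lem:clean}
and~\ref{lem:inject}, step~3 clearly preserves it, and in step~4 we have
$L(r\sigma) = L(r\sigma_0)$. The outcome is a good configuration or the
sink.

To implement this, store a stack as a sequence of \emph{cells}. A cell holds
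an edge and the table of the stack up to and including that edge. Beneath
them lies a marker cell, which stands for the empty stack. In step~4 nothing
is erased: we write a new marker on top, followed by the cells of the
restart, and never look below the topmost marker. With $C = 2N + B + 2$, the
processing of one letter depends only on the state and the top $C$ cells,
and replaces at most $C$ top cells by at most $C$ cells.

A real-time DPDA does this in one move, as follows. It keeps at least $C$
and fewer than $2C$ top cells in its finite control, and the others on its
stack in blocks of $C$ cells. After the update it moves one block to or from
the stack, if this is needed to restore these bounds. Its bottom symbol is
never removed, and serves as an inexhaustible supply of blocks of markers.

If $g \geq 2$ bounds the number of edges, there are at most
$g\,(g^B+1)^{2^n} + 1$ cells. The size of the DPDA is polynomial in $|\A|$
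and the $C$-th power of this number, which gives the stated bound.
\qed
\end{proof}

\section{Characterisation and decidability}

\begin{theorem}\label{thm:char}
Let $L$ be the language of a DPDA $\M$. The following are equivalent.
\begin{enumerate}
\item $L$ is real-time.
\item $L$ is accepted by a real-time DPDA of size $2^{2^{|\M|^{O(1)}}}$.
\item $L$ is accepted by a DPDA with delay $o(\ell)$.
\item Every pair of words buries only finitely many languages in $L$.
\item The normal automaton for $\M$ has no witness.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from 2 to 1 and from 1 to 3 are trivial.
Lemma~\ref{lem:delay} shows that 3 implies 4, Lemma~\ref{lem:witness} that 4
implies 5, and Lemmas~\ref{lem:normal} and~\ref{lem:construct} that 5
implies~2.
\qed
\end{proof}

Since a normal automaton has delay $O(\ell)$, the best possible delay for a
deterministic context-free language is either zero or linear.

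\begin{theorem}\label{thm:decide}
It is decidable whether the language of a given DPDA is real-time, and a
real-time DPDA for it can be constructed if there is one. The complement of
the problem is solvable in non-deterministic exponential time with three
tests for inequivalence of DPDAs.
\end{theorem}

\begin{proof}
Compute the normal automaton. Its graph, its ports and the types of its
edges are obtained by pushdown reachability. By Theorem~\ref{thm:char} and
Lemma~\ref{lem:small}, the language fails to be real-time exactly if there
is a witness of exponential size. Guess one, together with a port at which
the values differ for each of its two sensitive stacks. The conditions on
types are checked by multiplying Boolean matrices. What remains are three
inequalities between languages of configurations, and equivalence of DPDAs
is decidable~\cite{Sen01}. If there is no witness, we enumerate real-time
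DPDAs until we find an equivalent one.
\qed
\end{proof}

\section{Lower bounds}

The doubly exponential size in Theorem~\ref{thm:char} cannot be avoided.

\begin{theorem}\label{thm:size}
There are real-time languages $L_k$, $k \geq 1$, such that $L_k$ has a DPDA
of size polynomial in $k$, while every real-time DPDA for $L_k$ with $a$
states and $b$ stack symbols satisfies $ab \geq 2^{2^k}$.
\end{theorem}

\begin{proof}
Meyer and Fischer~\cite{MF71} give regular languages
$H_k \subseteq \Sigma^*$ that have DPDAs of polynomial size and at least
$2^{2^k}$ residuals. With fresh letters $\#,c,d$, let
\[
L_k = \{ x\,\#^j c\, w \mid xw \in H_k,\ j \geq 0 \} \ \cup\
      \{ x\,\#^j d\, \#^j \mid x \in \Sigma^*,\ j \geq 0 \}.
\]
A small DPDA runs a normal automaton for $H_k$ on $x$, reading on if that
automaton gets stuck, and then pushes the $\#$'s. On $c$ it pops them
silently and resumes, and on $d$ it compares them with the input. A
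real-time DPDA does the same with a finite automaton for $H_k$, so that
nothing has to be popped on $c$. Finally, $(\#,c)$ buries every residual of
$H_k$ in $L_k$, and Lemma~\ref{lem:delay} gives the bound.
\qed
\end{proof}

Nor can the use of equivalence tests be avoided.

\begin{theorem}\label{thm:hard}
Equivalence of a DPDA with a real-time DPDA reduces in polynomial time to
the problem of whether the language of a DPDA is real-time.
\end{theorem}

\begin{proof}
Let $\M_1$ be a DPDA and $\M_2$ a real-time DPDA. With fresh letters
$a,b,c,d,e$, let $L$ consist of the words
\[
a^ib^jc\,a^i, \qquad
a^ib^jd\,b^j e\, w_1, \qquad
a^ib^jd\,b^k e\, w_2 \quad (k \neq j),
\]
where $i,j,k \geq 0$, $w_1 \in L(\M_1)$ and $w_2 \in L(\M_2)$. A DPDA for
$L$ is built in polynomial time: on $e$ it starts $\M_1$ or $\M_2$ above a
fresh bottom symbol.

If $L(\M_1) = L(\M_2)$, then
$L = \{a^ib^jc\,a^i \mid i,j \geq 0\} \cup a^*b^*d\,b^*e\,L(\M_2)$. This is
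real-time, as the $b$'s need not be stored. Otherwise some word $w$ lies in
exactly one of the two languages. For fixed $i$, the word $d\,b^je\,w$ then
separates the residual $(a^ib^j)^{-1}L$ from those with other values of $j$.
So $(b,c)$ buries $\{a^i\}$ for every $i$, and $L$ is not real-time by
Lemma~\ref{lem:delay}.
\qed
\end{proof}

In the other direction, Theorem~\ref{thm:char} lets us decide the problem by
comparing the given DPDA with all real-time DPDAs of doubly exponential
size. So one of the two problems has elementary complexity if and only if
the other does.

\section{Conclusion and future work}

We have shown that a deterministic pushdown automaton needs silent moves for
only one reason: it must return at once to one of infinitely many
situations, past an unbounded amount of information that it could not
discard in advance. This is a decidable property. When it is absent, the
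silent moves can be removed at a doubly exponential cost in size, which is
unavoidable.

Our decision procedure asks equivalence queries of exponential size, while
Theorem~\ref{thm:hard} gives a polynomial reduction in the other direction.
It would be interesting to close this gap. One may also ask the
corresponding question up to bisimilarity, for non-deterministic pushdown
automata whose silent moves are deterministic. Lemma~\ref{lem:inject} and
the linear structure both rely on determinism, so new arguments would be
needed there.

\appendix

\section{The normal form (Lemma~\ref{lem:normal})}\label{app:normal}

Let $\M$ be a DPDA whose moves write words of length at most $k$, where
$k \geq 1$. Place a fresh symbol $\bot$, which has no moves, beneath its
initial stack.

For a state $p$ and a symbol $X$, the maximal silent run from $pX$ is either
infinite or ends with some stack content $\eta_{pX}$. Consider any initial
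part of this run, and those moments in it from which on the stack is never
lower. If two such moments have the same state and top symbol, then the run
is infinite. Between consecutive such moments the height grows by less than
$k$. So a finite run stays below height $k(|Q||\Gamma|+2)$. We can therefore
decide in exponential time whether the run is infinite and whether it meets
a final state, and compute $\eta_{pX}$.

A \emph{piece} is a non-empty suffix of a word written by a move, of some
$\eta_{pX}$, or of $Z_0\bot$. There are polynomially many pieces. We
represent stack contents as sequences of pieces. A reading move, and
likewise a finite maximal silent run, removes a top part of the stack and
writes at most one piece. So it increases the number of pieces by at most
one.

The stack symbols of the normal automaton are the sequences of zero or two
pieces. Its states carry a bit $b$, which records whether $\M$ has been in a
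final state since its last reading move. They are:
\begin{itemize}
\item reading states $(p,\eta,b)$, where $\eta$ consists of one to four
  pieces and $\M$ has no silent move from $p\eta$;
\item reading states $(\mathsf{sink},b)$;
\item popping states $(p,b)$.
\end{itemize}
The final states are the reading states with $b = 1$.

To \emph{settle} a triple $(p,\eta,b)$, follow the maximal silent run from
$p\eta$. Let $b' = 1$ if $b = 1$ or the run contains a final state, and
$b' = 0$ otherwise. The result is $(\mathsf{sink},b')$ if the run is
infinite, $(q,b')$ if it ends in $q$ with empty stack, and $(q,\eta',b')$ if
it ends in $q\eta'$ with $\eta'$ non-empty.

The initial state is obtained by settling $(q_0,Z_0\bot,0)$. It is a reading
state, since $\bot$ is never removed. In a popping state $(p,b)$ the
automaton pops $\zeta$ and settles $(p,\zeta,b)$, which leaves at most three
pieces. In a reading state $(p,\eta,b)$ it applies the move of $\M$ for the
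input letter and settles the outcome with bit $0$, which leaves at most six
pieces. If there are more than four, it moves the lowest two to the stack,
and otherwise it pushes the empty sequence. If $\M$ has no move for the
letter, or the state is a sink, it enters $(\mathsf{sink},0)$ and pushes the
empty sequence.

By induction on the input, the pieces in the state followed by those on the
stack spell the stack of $\M$, until $\M$ blocks or diverges. Moreover, in
each reading state the bit tells whether $\M$ accepts the word read so far.
Hence the two automata accept the same language. The numbers of states and
stack symbols are polynomial in $|\M|$.
\qed

\end{document}
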